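\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\fa{\mathfrak a}\def\fg{\mathfrak g}\def\fh{\mathfrak h}
\def\fj{\mathfrak j}\def\fk{\mathfrak k}\def\fm{\mathfrak m}
\def\fn{\mathfrak n}\def\fp{\mathfrak p}\def\fq{\mathfrak q}
\def\ft{\mathfrak t}
\def\bc{\mathbb C}\def\br{\mathbb R}\def\bK{\mathbb K}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cN{\mathcal N}
\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cR{\mathcal R}
\def\cT{\mathcal T}\def\cW{\mathcal W}\def\cZ{\mathcal Z}
\def\lam{\lambda}
\def\Re{\operatorname{Re}}
\def\pr{\operatorname{pr}}
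\def\Ad{\operatorname{Ad}}

\begin{document}

\title[Range of the Radon transform]
{Range of the Radon transform on symmetric spaces of non-compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{44A12, 43A85, 22E46, 53C65}
\keywords{Radon transform, range theorem, John's equation, moment
conditions, reflective submanifolds, affine symmetric spaces,
Bernstein-Sato formula, invariant differential operators}

\begin{abstract}
Let $X=G/K$ be a Riemannian symmetric space of non-compact type and
$y_0$ a reflective submanifold whose normal space contains the tangent
space of a maximal flat. The $G$-translates of $y_0$ form an affine
symmetric space $Y=G/H$. For every such pair we determine the range of
the Radon transform $\cR\colon C_0^\infty(X)\to C_0^\infty(Y)$. It is
described by one explicit invariant differential equation $D\phi=0$
together with moment conditions. We prove that the equation alone
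suffices if and only if no indivisible root of $X$ has its root space
tangent to $y_0$. In the opposite case no system of linear differential
equations describes the range, even when $\dim Y>\dim X$. This extends
the range theorems for real hyperbolic spaces to all ranks and all
types. The proof uses a Bernstein-Sato type formula for a matrix of
$c$-functions and a Hartogs type extension theorem for symbols.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=G/K$ be a Riemannian symmetric space of non-compact type and let
$Y$ be the set of $G$-translates of a totally geodesic submanifold
$y_0$. The Radon transform $\cR$ integrates a function on $X$ over the
members of $Y$. In this paper we ask which functions on $Y$ are Radon
transforms. This is the range problem in Helgason's list of the main
problems of integral geometry \cite{He05}.

Two kinds of answer are known from Euclidean space. John \cite{John}
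proved that the line integrals of functions on $\br^3$ are
characterized by an ultrahyperbolic equation. For $k$-planes in $\br^n$
with $k<n-1$ the range is again given by differential equations
\cite{GGG}, and one invariant equation is enough \cite{Gon}. For
hyperplanes there are no equations, and the range is given by moment
conditions \cite{He65}. Invariant differential equations also describe
the range on compact Grassmannian manifolds, see \cite{Gri} and
\cite{Kak}, and on matrix spaces \cite{GK}. On real hyperbolic spaces
the picture is the same as on $\br^n$, by the work of Berenstein,
Casadio Tarabusi and Kurusa \cite{BC}, \cite{BCK} and of Ishikawa
\cite{Is97}, \cite{Is20}.

In higher rank the attention has been on the case where $Y$ is an affine
symmetric space. Zhang \cite{Zhang} considered the matrix unit balls
over $\br$, $\bc$, $\mathbb H$ and found an invariant differential
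operator which is a right inverse of $\cR^t\cR$. Ishikawa \cite{Is03},
\cite{Is21} proved injectivity, support and projection slice theorems
for double fibrations of semisimple symmetric spaces, and in
\cite{Is23} he found the range of a related transform between horocycle
spaces of $SO_0(m,n)$. As far as we know there has been no range theorem
for a general $X$, and no criterion which separates the two kinds of
answer.

There are two difficulties. Firstly, to recover the Fourier transform of
$f$ from $\cR f$ one has to divide by certain $c$-functions of $Y$,
one for each open orbit of a minimal parabolic subgroup, and no product
formula for the individual functions is available in general. Secondly,
the division produces poles. It is not clear why a differential equation
on $Y$ should remove them, and sometimes it does not.

We shall solve the range problem for all $X$ and all reflective
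submanifolds $y_0$, that is, fixed point sets of involutive isometries,
under the rank condition that the normal space of $y_0$ contains a
maximal abelian subspace $\fa$ of $\fp$. We define an explicit
$G$-invariant differential operator $D$ on $Y$. In Theorem
\ref{thm-range} we prove that $\phi\in C_0^\infty(Y)$ is a Radon
transform if and only if $D\phi=0$ and certain quotients of zeta
integrals of $\phi$ by the $c$-functions agree and have no poles. These
are the moment conditions.

Our main result, Theorem \ref{thm-john}, decides when they can be
omitted. Each indivisible root $\alpha$ of $\fa$ determines a real,
complex, quaternionic or Cayley hyperbolic subspace $X_\alpha\subset X$.
We prove that
\[
\cR\,C_0^\infty(X)=\{\phi\in C_0^\infty(Y);\ D\phi=0\}
\]
if and only if $y_0$ meets none of the $X_\alpha$ in a hyperplane. If it
does meet one of them in a hyperplane, then no system of linear
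differential equations describes the range.

For the matrix balls of \cite{Zhang} the criterion reads $r+r'<n$. For
$X=SL(n,\bc)/SU(n)$ and $y_0=SO(n,\bc)/SO(n)$ the range is the kernel of
one operator of order two, as in John's theorem. For a real form of full
rank in an irreducible bounded symmetric domain, the equation suffices
exactly when the domain is not of tube type. The last example shows that
the criterion is not the inequality $\dim Y>\dim X$.

We describe the method. The Poisson kernels on $Y$ used in Section 3 are
those of Oshima and Sekiguchi \cite{OS} and van den Ban \cite{Ban1},
\cite{Ban2}, and their relation to $\cR$ is a form of Ishikawa's
projection slice theorem. In Section 4 we put the $c$-functions into the
first row of a matrix which satisfies a difference equation of
Bernstein-Sato type. Its determinant is a balanced product of Gamma
functions, in the manner of the determinants of Euler integrals in
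\cite{LS}. This removes the first difficulty and leads to the range
theorem of Section 5. By a theorem of van den Ban and Delorme \cite{BD},
the second difficulty becomes a question on distributions supported on
the submanifolds through one point. We answer it in Section 6 by passing
to symbols. There the moment conditions are seen to be obstructions to
extending a rational function across a hypersurface of $\fp_\bc$.

\section{Reflective submanifolds and Radon transform}

In this section we fix the notation and introduce the operator $D$.

\subsection{The spaces $X$ and $Y$}

Let $G$ be the identity component of the isometry group of $X$. It has
trivial center and lies in the adjoint group $G_\bc$ of $\fg_\bc$. Let
$o=eK$, let $\fg=\fk+\fp$ be the Cartan decomposition with involution
$\theta$, and let $B$ be the Killing form.

Let $\sigma$ be an involution of $\fg$ commuting with $\theta$, with
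eigenspaces $\fh$ and $\fq$ for the eigenvalues $1$ and $-1$. Put
\[
H=G^\sigma,\qquad K_0=K\cap H,\qquad
\fp_0=\fp\cap\fh,\qquad \fp_1=\fp\cap\fq.
\]
The fixed point set of $\sigma$ on $X$ is $y_0=H\cdot o$. Its tangent
and normal spaces at $o$ are $\fp_0$ and $\fp_1$, and its stabilizer is
$H$. Thus $Y=G\cdot y_0=G/H$. For $y=gy_0$ we write
$\sigma_y=\Ad(g)\,\sigma\Ad(g)^{-1}$. Our standing assumption is the
rank condition
\begin{equation}\label{rank}
\text{$\fp_1$ contains a maximal abelian subspace $\fa$ of $\fp$.}
\end{equation}

Let $r=\dim\fa$. We identify $\fa_\bc^*$ with $\fa_\bc$ by $B$ and write
$(\cdot,\cdot)$ for the bilinear pairing. Let $W$ be the Weyl group,
$\fa_+$ an open Weyl chamber, $MAN$ the corresponding minimal parabolic
subgroup and $\rho$ the half sum of positive roots. Let $W_0\subset W$
be the subgroup of elements with a representative in $K_0$. Every element
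of $\fp_1$ is $K_0$-conjugate to an element of $\fa$, and
$\bc[\fp_1]^{K_0}=\bc[\fa]^{W_0}$ by restriction. We fix a set
$\cW\subset N_K(\fa)$ of representatives of $W/W_0$, with $e\in\cW$.

The involution $\sigma\theta$ is trivial on $\fa$, so it preserves each
root space $\fg_\alpha$. For $E\in\fg_\alpha$ we have
\begin{equation}\label{signs}
\begin{aligned}
E-\theta E&\in\fp_1, & E+\theta E&\in\fk\cap\fh &&\text{if }\sigma\theta E=E,\\
E-\theta E&\in\fp_0, & E+\theta E&\in\fk\cap\fq &&\text{if }\sigma\theta E=-E.
\end{aligned}
\end{equation}
Put $\fp_\alpha=(1-\theta)\fg_\alpha$. For an indivisible root $\alpha$
let $\fg^\alpha$ be the simple subalgebra of real rank one generated by
$\fg_{\pm\alpha}$. Let
$\fp^\alpha=\fp\cap\fg^\alpha=\br\alpha+\fp_\alpha+\fp_{2\alpha}$ and
$X_\alpha=\exp(\fp^\alpha)\cdot o$.

\begin{definition}
An indivisible root $\alpha$ is a \emph{hyperplane root} if
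$\fp_\alpha\subset\fp_0$, that is, if $\sigma\theta=-1$ on $\fg_\alpha$.
\end{definition}

In that case $\fp_0\cap\fp^\alpha=\fp_\alpha$, so $y_0\cap X_\alpha$ is a
hyperplane of the hyperbolic space $X_\alpha$ over its division algebra.
If $\alpha$ is not a hyperplane root, then the reflection in $\alpha$
lies in $W_0$, by \eqref{signs}. Hence $W_0=W$ when there are no
hyperplane roots.

\subsection{Radon and Fourier transforms}

The group acts on functions by $g\psi(y)=\psi(g^{-1}y)$, and the complex
enveloping algebra $U(\fg)$ acts by the derived action. We write
$\langle\cdot,\cdot\rangle$ for the bilinear pairing of distributions
with functions, and $U^t$ for the transpose of $U\in U(\fg)$. The Radon
transform and its dual are
\[
\cR f(y)=\int_y f(x)\,d\mu_y(x),\qquad
\cR^t\psi(g\cdot o)=\int_K\psi(gky_0)\,dk,
\]
where $d\mu_y$ is the Riemannian measure of $y$. We normalize the
invariant measure on $Y$ so that
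$\langle\cR f,\psi\rangle=\langle f,\cR^t\psi\rangle$. This also defines
$\cR\colon\mathcal E'(X)\to\mathcal E'(Y)$.

Let $X(R)$ be the closed ball of radius $R$ about $o$, and $Y(R)$ the
compact set of those $y$ which meet $X(R)$. In particular
$Y_o:=Y(0)=Ky_0$. The distribution $\nu=\cR\delta_o$ is the
$K$-invariant probability measure on $Y_o$.

For $x=n\exp(t)\cdot o$ with $n\in N$, $t\in\fa$, put $a(x)=t$ and
\[
e_\lam(x)=e^{(\rho-\lam,\,a(x))},\qquad
\widehat f(\lam,k)=\langle f,ke_\lam\rangle,
\qquad \lam\in\fa_\bc,\ k\in K.
\]
Helgason's Paley-Wiener theorem \cite[Theorem 8.3]{He73} says the
following. A smooth function $F$ on $\fa_\bc\times K/M$, holomorphic in
$\lam$, equals $\widehat f$ for a unique $f\in C_0^\infty(X)$ supported
in $X(R)$ if and only if
\begin{equation}\label{PW1}
|F(\lam,k)|\le C_n(1+|\lam|)^{-n}e^{R|\Re\lam|},\qquad n=0,1,\dots,
\end{equation}
and, for every $g\in G$, the function
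\begin{equation}\label{PW2}
\Phi(g,\lam)=\int_K F(\lam,k)\,(ke_{-\lam})(g\cdot o)\,dk
\end{equation}
is $W$-invariant in $\lam$.

\subsection{The operator $D$}

Let $\cZ$ be the center of $U(\fg)$. Its elements act on $X$ and $Y$ as
invariant differential operators and commute with $\cR$ and $\cR^t$. Let
$\ft$ be maximal abelian in $\fm$, and let $W_\fj$ be the Weyl group of
the Cartan subalgebra $\fj=\ft+\fa$. Let $\gamma$ be the Harish-Chandra
isomorphism of $\cZ$ onto the $W_\fj$-invariant polynomials on
$\fj_\bc^*$, and $\rho_\fm$ the half sum of positive roots of $\fm$.

The group $M$ is generated by its identity component and
$K\cap\exp i\fa$, whose elements have order at most two
\cite[Theorem 7.53]{Knapp}. The latter group is central in $M$ and lies
in $H$. Let $\widehat M_H$ be the set of irreducible representations of
$M$ with a non-zero $M\cap H$-fixed vector. Each $\tau\in\widehat M_H$ is
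thus determined by its highest weight $\Lambda_\tau\in i\ft^*$, and
$\Lambda_\tau\ne0$ if $\tau\ne1$. Put
\[
\gamma_\tau(z)(\lam)=\gamma(z)(\Lambda_\tau+\rho_\fm+\lam),
\qquad z\in\cZ,\ \lam\in\fa_\bc.
\]
Then $z$ acts by the scalar $\gamma_\tau(z)(\lam)$ on every $N$-fixed
distribution of $\fa$-weight $\lam-\rho$ and $M$-type $\tau$. Also
$\gamma_\tau(z^t)(\lam)=\gamma_{\tau^*}(z)(-\lam)$.

\begin{definition}
An element $D\in\cZ$ is a \emph{John operator} if $\gamma_1(D)=0$ and
$\gamma_\tau(D)$ is a non-zero polynomial for each $\tau\neq1$ in
$\widehat M_H$.
\end{definition}

If $D$ is a John operator then so is $D^t$. Since $D^te_\lam=0$ and the
Fourier transform is injective, $D$ acts as zero on $X$. Hence $D\cR=0$
and $\cR^tD^t=0$.

\begin{lemma}\label{lem-D}
Let $V$ run over the distinct $W_\fj$-conjugates of $i\ft^*$, and let
$\Lambda_V$ be the orthogonal projection of $\Lambda$ on $V_\bc$. Then
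\[
\gamma(D)(\Lambda)=\prod_V\big((\Lambda_V,\Lambda_V)-(\rho_\fm,\rho_\fm)\big)
\]
defines a John operator.
\end{lemma}

\begin{proof}
The product is $W_\fj$-invariant. Let
$\Lambda=\Lambda_\tau+\rho_\fm+\lam$. The factor with $V=i\ft^*$ is
$|\Lambda_\tau+\rho_\fm|^2-|\rho_\fm|^2$, which vanishes only for
$\tau=1$. No other $V$ is orthogonal to $\fa$, so the other factors have
degree two in $\lam$.
\end{proof}

From now on $D$ is any John operator. Operators of lower order are given
in Section 6.3.

\section{Poisson kernels on $Y$}

\subsection{The kernels $\eta_{w,\lam}$}

The open $MAN$-orbits in $Y$ are the distinct sets
$\cO_w=NAM\,wy_0$, $w\in\cW$, and their union $\cO$ is dense; see
\cite{Mat} and \cite{Ban1}. For $y=n\exp(t)\,mwy_0$ put $a(y)=t$.

Let $\xi\in\fa_+$. The function $x\mapsto(\xi,a(x))$ is the negative of a
Busemann function. It is concave and $|\xi|$-Lipschitz, its gradient at
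$o$ is $\xi$, and its Hessian at $o$ is negative definite on
$\fa^\perp$. Since $wy_0$ is orthogonal to $\fa$ at $o$, the restriction
of this function to $wy_0$ has a strict maximum at $o$. By equivariance,
\begin{equation}\label{max}
(\xi,a(y))=\max_{x\in y}\,(\xi,a(x)),\qquad y\in\cO.
\end{equation}
Define $\eta_{w,\lam}(y)=e^{(\rho-\lam,\,a(y))}$ for $y\in\cO_w$ and
$\eta_{w,\lam}=0$ elsewhere. This function is $MN$-fixed of $\fa$-weight
$\lam-\rho$, and by \eqref{max}
\begin{equation}\label{bound}
|\eta_{w,\lam}|\le e^{R|\Re\lam-\rho|}\quad\text{on }Y(R),
\qquad \Re\lam\in\rho+\overline{\fa_+}.
\end{equation}

A \emph{polynomial} on $Y$ is a smooth function whose translates span a
space of finite dimension. The polynomials form an algebra $\cP(Y)$. It
contains the functions $B(v',\sigma_yv)$, where $v,v'$ lie in the
exterior algebra $\bigwedge\fg$. As $y\mapsto\sigma_y$ is an embedding,
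$\cP(Y)$ is dense in $C^\infty(Y)$.

Each irreducible submodule of $\cP(Y)$ is spanned by the $K$-translates
of its $N$-fixed vectors. These have one $M$-type $\tau$ and one
dominant $\fa$-weight $\mu$, and we say that they are of \emph{type}
$(\tau,\mu)$. A non-zero $N$-fixed vector $Q$ does not vanish identically
on $\cO_e$, hence not on $My_0$, so $\tau\in\widehat M_H$. If $\tau=1$
then
\begin{equation}\label{Q1}
Q=\sum_{w}Q(wy_0)\,\eta_{w,\rho+\mu}\quad\text{on }\cO.
\end{equation}
In general
\begin{equation}\label{Qtau}
z(Q\eta_{w,\lam})=\gamma_\tau(z)(\lam+\mu)\,Q\eta_{w,\lam},\qquad z\in\cZ.
\end{equation}

\begin{lemma}\label{lem-poly}
(1) There are polynomials $P_1,\dots,P_r\geq0$ and positive multiples
$\mu_1,\dots,\mu_r$ of the fundamental weights such that
$P_j(y)=e^{-(\mu_j,a(y))}$ on $\cO$ and $\cO=\{P_1\cdots P_r\ne0\}$.

(2) The restrictions to $My_0$ of the $N$-fixed polynomials are dense in
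$C(My_0)$.
\end{lemma}

\begin{proof}
(1) Let $\fn_j\subset\fn$ be the nilradical of the $j$-th maximal
parabolic subalgebra. Let $v_j$ span its top exterior power, with
$B(v_j,\theta v_j)=\pm1$, and put $P_j(y)=B(v_j,\sigma_yv_j)^2$. For
$y=wy_0$ the involution $\theta\sigma_y$ preserves $\fn_j$, so
$P_j(wy_0)=1$. The formula on $\cO$ follows, with $\mu_j$ four times the
weight of $v_j$. If no $P_j$ vanishes at $y$, then
$\sigma_y\fn_j\cap\fn=0$ for all $j$. By the Bruhat decomposition
$\sigma_y$ then maps $\fm+\fa+\fn$ to an opposite parabolic subalgebra.
So $\fm+\fa+\fn$ and the fixed algebra of $\sigma_y$ span $\fg$, and the
orbit of $y$ is open.

(2) The restrictions form an $M$-stable algebra closed under complex
conjugation. It suffices to separate $y_0$ from $my_0\ne y_0$. For
$v,v'\in(\bigwedge\fg)^N$ the polynomial $B(v',\sigma_yv)$ is $N$-fixed,
and its value at $my_0$ is $B(v',m\sigma(m)^{-1}\sigma v)$. The form $B$
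puts $(\bigwedge\fg)^N$ and $\sigma(\bigwedge\fg)^N=\theta(\bigwedge\fg)^N$
in duality, so we need only that $M$ acts faithfully on
$(\bigwedge\fg)^N$. For $\alpha>0$ let $v_\alpha$ span the top exterior
power of the sum of the root spaces of greater height than $\alpha$. Both
$v_\alpha$ and $\fg_\alpha\wedge v_\alpha$ are $N$-fixed. An element of
$M$ fixing all of them acts trivially on $\fn$ and $\theta\fn$, hence on
$\fg$.
\end{proof}

\subsection{Meromorphic continuation}

If $\lam=\rho+\sum s_j\mu_j$, then $\eta_{w,\lam}$ is $\prod P_j^{s_j}$
times the characteristic function of $\cO_w$. It is of class $C^n$ when
all $\Re s_j>n$. We then say that $\lam$ is \emph{large}, the value of
$n$ being clear from the context.

Let $\mu_0=\mu_1+\dots+\mu_r$. By Bernstein's theorem \cite{Ber},
\cite{Sab} there are a polynomial $b_0\neq0$ and a differential operator
$L(\lam)$ on $Y$, polynomial in $\lam$, with
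\[
L(\lam)\,\eta_{w,\lam+\mu_0}=b_0(\lam)\,\eta_{w,\lam};
\]
see also \cite[Section 9]{Ban2}. So $\eta_{w,\lam}$ extends to a
meromorphic family of distributions on $\fa_\bc$. Put
\[
\cT=\{\lam\in\fa_\bc;\ \Re\lam\in-\rho+\fa_+\}.
\]
We apply the functional equation finitely many times and use
\eqref{bound}. Powers of $\lam$ are gained by letting $\fa$ act on the
test function. We obtain a polynomial $b\ne0$ such that
$b(\lam)\eta_{w,\lam}$ is holomorphic on $\cT$ and
\begin{equation}\label{est}
|b(\lam)\langle\phi,k\eta_{w,\lam}\rangle|
\le C\|\phi\|_{C^m}(1+|\lam|)^{-n}e^{R|\Re\lam|},
\qquad \lam\in\cT,\ k\in K,
\end{equation}
for all smooth $\phi$ supported in $Y(R)$. Here $n$ is arbitrary, and $C$
and $m$ depend only on $n$ and $R$.

For a function $v$ on $K/M$ put
\[
\eta^v_{w,\lam}=\int_Kv(k)\,k\eta_{w,\lam}\,dk,\qquad
u_{w,\lam}=\eta^1_{w,\lam},\qquad
c_w(\lam)=u_{w,\lam}(y_0).
\]
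If $v$ is $K$-finite then $\eta^v_{w,\lam}$ is a $K$-finite
eigendistribution of the Casimir operator. By elliptic regularity it is
real analytic, and it is meromorphic in $\lam$ with values in
$C^\infty(Y)$. For large real $\lam$ we have
$c_w(\lam)=\int\eta_{w,\lam}\,d\nu>0$. Since $NA$ is transitive on $X$,
we get the projection slice formula
\begin{equation}\label{slice}
\cR^t\eta_{w,\lam}=c_w(\lam)e_\lam,\qquad
\langle\cR f,k\eta_{w,\lam}\rangle=c_w(\lam)\widehat f(\lam,k).
\end{equation}

The map $v\mapsto\eta^v_{w,\lam}$ intertwines the action on $Y$ with the
spherical principal series $\pi_\lam$ on $K/M$, in which
\begin{equation}\label{ps}
(\pi_\lam(g)1)(k)=(ke_{-\lam})(g\cdot o).
\end{equation}
In particular $Uu_{w,\lam}=\omega_\lam(U)u_{w,\lam}$ for $U\in U(\fg)^K$,
where $\omega_\lam(U)$ is the eigenvalue of $U$ on the spherical function
$\int_Kke_\lam\,dk$, a $W$-invariant polynomial in $\lam$. The action of
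$U(\fg)$ in $\pi_\lam$ is polynomial in $\lam$, and the vector $1$ is
cyclic for generic $\lam$ \cite{He08}. By Cramer's rule, for each
$K$-finite $v$ there are a polynomial $q\ne0$ and a polynomial $U(\lam)$
with values in $U(\fg)$ such that
\begin{equation}\label{cyc}
q(\lam)v=\pi_\lam(U(\lam))1.
\end{equation}

\section{Distributions supported on $Y_o$.
Bernstein-Sato type formula for the $c$-functions}

\subsection{Symbols}

Let $\cB(X)=U(\fg)\delta_o$, and let $\cB(Y)$ be the space of $K$-finite
distributions supported on $Y_o$. We filter both by the transversal
order. The conormal bundle of $Y_o$ is
\[
\mathcal C=\{(y,\xi)\in Y_o\times\fp;\ \xi\perp T_oy\}
=K\times_{K_0}\fp_1 .
\]
The vector field of $Z\in\fg$ pairs with the covector $(y,\xi)$ to give
$B(Z,\xi)$. For $U\in U(\fg)$ of degree at most $n$, let $s_n(U)$ be its
image in $S^n(\fg)$, viewed by $B$ as a polynomial on $\fp$. The elements
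of $\cB(Y)$ of order at most $n$ are the finite sums
$\beta=\sum U_j(h_j\nu)$, with $\deg U_j\le n$ and with $K$-finite
functions $h_j$ on $Y_o$. Their principal symbols are
\[
s_n(\beta)(y,\xi)=\sum_js_n(U_j)(\xi)\,h_j(y).
\]
This identifies the graded space of $\cB(Y)$ with the space $\mathcal S$
of $K$-finite functions on $\mathcal C$ which are polynomial in $\xi$.
Likewise $s_n(U\delta_o)=s_n(U)$ identifies the graded space of $\cB(X)$
with $\bc[\fp]$.

Let $\pr\colon\mathcal C\to\fp$ be the map $(y,\xi)\mapsto\xi$. As
$\cR(U\delta_o)=U\nu$, we have
\begin{equation}\label{symb}
s_n(\cR\kappa)=s_n(\kappa)\circ\pr,\qquad \kappa\in\cB(X).
\end{equation}
By \eqref{rank} the map $\pr$ is onto, so $\cR$ is injective on
$\cB(X)$. If $\xi\in\fa_+$ and $k^{-1}\xi\in\fp_1$, then
$k\in N_K(\fa)K_0$. Hence
\begin{equation}\label{fibre}
\pr^{-1}(\xi)=\bigcup_{w\in\cW}Mwy_0\times\{\xi\},\qquad \xi\in\fa_+.
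\end{equation}
The symbol can be read off from the Poisson kernels.

\begin{lemma}\label{lem-limit}
Let $\beta\in\cB(Y)$ have order at most $n$, and let $\xi\in\fa_+$,
$\zeta\in\fa_\bc$. Then
\[
\lim_{t\to\infty}
\frac{\langle\beta,\eta_{w,t\xi+\zeta}\rangle}{(-t)^n\,c_w(t\xi)}
=\int_Ms_n(\beta)(mwy_0,\xi)\,dm .
\]
\end{lemma}

\begin{proof}
Since $U(\fg)=U(\fa+\fn)U(\fk)$, we may assume that $\beta=U(h\nu)$ with
$U\in U(\fa+\fn)$ of degree at most $n$. For large $\lam$,
\begin{equation}\label{pair}
\langle\beta,\eta_{w,\lam}\rangle=p_U(\lam)\int h\,\eta_{w,\lam}\,d\nu,
\end{equation}
where $p_U$ is a polynomial of degree at most $n$ whose part of degree
$n$ is $(-1)^ns_n(U)|_\fa$.

The function $\eta=\eta_{w,\rho+\xi}$ is continuous and non-negative on
$Y_o$. By \eqref{max} it is at most $1$. By concavity it equals $1$
exactly at those $y\in\cO_w$ with $\xi\perp T_oy$, and by \eqref{fibre}
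these form the orbit $Mwy_0$. The probability measures proportional to
$\eta^t\nu$ are $M$-invariant and concentrate on this orbit, so they
converge to its invariant probability measure. For a fixed large $t_0$ we
have $\eta_{w,t\xi+\zeta}=\eta^{t-t_0}\eta_{w,t_0\xi+\zeta}$, and the
last factor is continuous and equals $1$ on $Mwy_0$. We apply this to the
integral in \eqref{pair} and to $c_w(t\xi)$, and the lemma follows.
\end{proof}

The same computation gives, for $\kappa\in\cB(X)$ of order at most $n$,
\begin{equation}\label{limX}
\lim_{t\to\infty}(-t)^{-n}\langle\kappa,ke_{t\xi}\rangle=s_n(\kappa)(k\xi).
\end{equation}

\subsection{Duality with eigenfunctions}

Let $\cA(X)$ and $\cA(Y)$ be the spaces of smooth functions which are
$K$-finite and $\cZ$-finite. Their elements are real analytic, and
$\cP(Y)\subset\cA(Y)$. Put
\[
\cN=\{\psi\in\cA(Y);\ \cR^t\psi=0\}.
\]

\begin{proposition}\label{prop-dual}
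(1) The map $\cR^t\colon\cA(Y)\to\cA(X)$ is onto.

(2) If $\beta\in\cB(Y)$ annihilates $\cN$, then $\beta\in\cR\cB(X)$.

(3) If the kernel of $D$ on $\cB(Y)$ is $\cR\cB(X)$, then
$\cN=D^t\cA(Y)$.
\end{proposition}

\begin{proof}
Each $K$-isotypic component of $\mathcal S$ is a finitely generated
module over $\bc[\fp_1]^{K_0}=\bc[\fa]^{W_0}$, and this algebra is finite
over the symbols of $\cZ$. So the isotypic components of $\cB(Y)$ are
finitely generated over $\cZ$. For a $(\fg,K)$-module $V$ with this
property let $V^\circ$ be the module of $K$-finite and $\cZ$-finite
linear functionals on $V$. The functor $V\mapsto V^\circ$ is exact by the
Artin-Rees lemma, and $V^\circ$ separates the points of $V$ by Krull's
theorem. The maps $\cA(X)\to\cB(X)^\circ$ and $\cA(Y)\to\cB(Y)^\circ$ are
injective, by analyticity. All three statements therefore follow once we
show that the second map is onto.

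We use the theorem of van den Ban and Delorme \cite{BD}. If $V$ is an
admissible $(\fg,K)$-module of finite length, and $\epsilon$ is a linear
functional on $V$ fixed by $\fh$ and $K_0$, then there is a
$(\fg,K)$-map $\iota\colon V\to C^\infty(Y)$ with
$\epsilon(v)=(\iota v)(y_0)$.

For $\ell\in\cB(Y)^\circ$ there is a unique $K$-finite function $\ell_0$
on $Y_o$ with $\ell(h\nu)=\int h\ell_0\,d\nu$ for all $h$. Put
$\epsilon(\ell)=\ell_0(y_0)$. This functional is fixed by $K_0$. On the
elements of order at most one, $\ell$ agrees with some $K$-finite smooth
function $\psi$. So $\epsilon(Z\ell)=(Z\psi)(y_0)=0$ for $Z\in\fh$. The
module $V$ generated by a given $\ell$ is finitely generated and
$\cZ$-finite, hence admissible of finite length. The map $\iota$
satisfies $(\iota\ell')|_{Y_o}=\ell'_0$ for all $\ell'\in V$, and so
\[
\langle U(h\nu),\iota\ell\rangle=\int h\,(U^t\ell)_0\,d\nu=\ell(U(h\nu)).
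\]
Thus $\ell$ is given by $\iota\ell\in\cA(Y)$.
\end{proof}

\subsection{The matrix of $c$-functions}

The algebra $\bc[\fa]^{W_0}$ is a graded direct summand of $\bc[\fa]$. So
it is free over $\bc[\fa]^W$, of rank $l=|\cW|$. Let $p_1=1,p_2,\dots,p_l$
be a homogeneous basis. Choose $K$-invariant elements
$\beta_1=\nu,\beta_2,\dots,\beta_l$ of $\cB(Y)$ with these symbols. By
induction on the order,
\begin{equation}\label{gen}
\cB(Y)^K=\sum_iU(\fg)^K\beta_i .
\end{equation}
Consider the square matrix
\[
\mathbf C(\lam)=\big(\langle\beta_i,u_{w,\lam}\rangle\big)_{i,w},
\qquad \Delta(\lam)=\det\mathbf C(\lam).
\]
Its first row is $(c_w(\lam))_w$. Let $\mathsf L$ be the lattice spanned
by $\mu_1,\dots,\mu_r$.

\begin{theorem}\label{thm-BS}
For each $\mu\in\mathsf L$ there is an invertible matrix
$\mathbf A_\mu(\lam)$ of rational functions such that
\begin{equation}\label{BS}
\mathbf C(\lam+\mu)=\mathbf A_\mu(\lam)\,\mathbf C(\lam).
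\end{equation}
Moreover
\begin{equation}\label{Gamma}
\Delta(\lam)=q(\lam)\prod_j
\frac{\Gamma(L_j(\lam)+a_j)}{\Gamma(L_j(\lam)+b_j)},
\end{equation}
where $q\neq0$ is rational, $a_j,b_j\in\bc$, and the $L_j$ are finitely
many real linear forms, positive on $\fa_+$.
\end{theorem}

\begin{proof}
Let $\xi\in\fa_+$ and let $n$ be the sum of the degrees of the $p_i$. By
Lemma \ref{lem-limit},
\[
\frac{\Delta(t\xi+\zeta)}{(-t)^n\prod_wc_w(t\xi)}
\longrightarrow\det\big(p_i(w^{-1}\xi)\big),\qquad t\to\infty.
\]
The points $w^{-1}\xi$ lie in distinct $W_0$-orbits, which are separated
by $\bc[\fa]^{W_0}$. So the limit is not zero. Therefore
$\Delta\not\equiv0$, and
\begin{equation}\label{ratio}
\frac{\Delta(t\xi+\zeta)}{\Delta(t\xi+\zeta')}\longrightarrow1,
\qquad \xi\in\fa_+,\quad \zeta,\zeta'\in\fa_\bc.
\end{equation}

To prove \eqref{BS} it is now enough to find a rational matrix
$\mathbf A_\mu$ for $\mu=\mu_j$, as it will be invertible. We have
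$\eta_{w,\lam+\mu_j}=P_j\eta_{w,\lam}$. Write $kP_j=\sum_mv_m(k)Q_m$,
with polynomials $Q_m$ and $K$-finite functions $v_m$ on $K/M$. By
\eqref{cyc},
\[
u_{w,\lam+\mu_j}=\sum_mQ_m\,\eta^{v_m}_{w,\lam}
=\sum_m q_m(\lam)^{-1}\,Q_m\cdot U_m(\lam)u_{w,\lam},
\]
where $q_m$ and $U_m$ do not depend on $w$. We pair this with $\beta_i$.
Since $u_{w,\lam}$ is $K$-invariant, the distribution
$U_m(\lam)^t(Q_m\beta_i)$ may be replaced by its average over $K$. By
\eqref{gen}, its pairing with $u_{w,\lam}$ is a combination of the
$\langle\beta_{i'},u_{w,\lam}\rangle$ whose coefficients are polynomials
in $\lam$ independent of $w$. This proves \eqref{BS}.

It follows that $\Delta(\lam+\mu)/\Delta(\lam)$ is rational for all
$\mu\in\mathsf L$. By the Ore-Sato theorem, see \cite[Appendix]{Sato} or
\cite[Proposition 1.1.4]{LS}, such a function is the product of an
$\mathsf L$-periodic meromorphic function and a function
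\[
\Delta_0(\lam)=q(\lam)\,e^{L_0(\lam)}
\prod_{j\geq1}\Gamma(L_j(\lam)+a_j)^{\epsilon_j},\qquad \epsilon_j=\pm1.
\]
Here $q$ is rational, $L_0$ is linear, and the other $L_j$ are primitive
integral linear forms on $\mathsf L$. Choose
$\xi_0\in\mathsf L\cap\fa_+$ outside the zeros of these forms and of the
leading forms of the numerator and denominator of $q$. By the reflection
formula we may assume that $L_j(\xi_0)>0$ for $j\ge1$.

By \eqref{ratio} the leading part of $\Delta_0(\lam+\mu)/\Delta_0(\lam)$
is $1$, that is,
\[
e^{L_0(\mu)}\prod_{j\geq1}L_j(\xi)^{\epsilon_jL_j(\mu)}=1,
\qquad\xi\in\fa_+,\quad\mu\in\mathsf L.
\]
By unique factorization the $\epsilon_j$ belonging to any one linear form
add up to zero, and then $e^{L_0}$ is periodic. So we may take for
$\Delta_0$ the right hand side of \eqref{Gamma}. Now $\Delta_0$ satisfies
\eqref{ratio} for $\xi=\xi_0$, by Stirling's formula. Letting
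$t\to\infty$ through the integers, we see that the periodic function
$\Delta/\Delta_0$ takes the same value at any two generic points $\zeta$,
$\zeta'$. It is thus a constant.

Finally we absorb in $q$ all quotients
$\Gamma(L_j+a_j)/\Gamma(L_{j'}+b_{j'})$ with $L_j=L_{j'}$ and
$a_j-b_{j'}\in\mathbb Z$. For each remaining $j$, the function $\Delta$
has a pole along $L_j+a_j=-m$ for all but finitely many integers
$m\geq0$. If $L_j$ took a negative value on $\fa_+$, infinitely many of
these hyperplanes would contain large $\lam$, where $\Delta$ is
holomorphic. Hence $L_j>0$ on $\fa_+$.
\end{proof}

\begin{corollary}\label{cor-bezout}
There are a polynomial $q_0\neq0$ and holomorphic functions $b_w$ of
polynomial growth on $\cT$ such that
$\sum_wb_w(\lam)c_w(\lam)=q_0(\lam)$.
\end{corollary}

\begin{proof}
For large $\lam$ the matrix $\mathbf C(\lam)$ has polynomial growth, by
\eqref{pair} and \eqref{bound}. By \eqref{BS}, a polynomial multiple of
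$\mathbf C$ is holomorphic of polynomial growth on $\cT$. The same is true
of $1/\Delta$, by \eqref{Gamma} and Stirling's formula, since $\Re L_j$
is bounded below on $\cT$. Now expand $\Delta$ along the first row,
divide by $\Delta$, and clear the denominators.
\end{proof}

\section{Range of $\cR$. The moment conditions}

\begin{theorem}\label{thm-range}
Assume the rank condition \eqref{rank}. For $\phi\in C_0^\infty(Y)$ the
following are equivalent.
\begin{enumerate}
\item[(a)] $\phi=\cR f$ for some $f\in C_0^\infty(X)$.
\item[(b)] $\langle\phi,\psi\rangle=0$ for all $\psi\in\cN$.
\item[(c)] $D\phi=0$, and for every $K$-finite function $v$ on $K/M$ the
meromorphic function
\begin{equation}\label{moment}
\lam\longmapsto\frac{\langle\phi,\eta^v_{w,\lam}\rangle}{c_w(\lam)}
\end{equation}
is entire and independent of $w\in\cW$.
\end{enumerate}
The function $f$ is then unique and depends continuously on $\phi$. If
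$\phi$ is supported in $Y(R)$, then $f$ is supported in $X(R)$.
\end{theorem}

\begin{proof}
It is clear that (a) implies (b), and $f$ is unique by \eqref{slice}.

Suppose that (b) holds. Since $D^t\cP(Y)\subset\cN$, we have $D\phi=0$.
By Proposition \ref{prop-dual}(1) the formula
$\ell(\cR^t\psi)=\langle\phi,\psi\rangle$ defines a linear functional
$\ell$ on $\cA(X)$. Put $e^v_\lam=\int_Kv(k)\,ke_\lam\,dk$. Fix $\lam_0$,
and a polynomial $b\ne0$ such that $b(\lam)\eta_{w,\lam}$ is holomorphic
near $\lam_0$. The Taylor coefficients at $\lam_0$ of
$b(\lam)\eta^v_{w,\lam}$ lie in $\cA(Y)$, and those of $e^v_\lam$ lie in
$\cA(X)$. By \eqref{slice},
\[
b(\lam)\langle\phi,\eta^v_{w,\lam}\rangle=b(\lam)c_w(\lam)\,\ell(e^v_\lam)
\]
as formal power series at $\lam_0$, with $\ell$ applied to each
coefficient. If a convergent power series divides another one formally,
then the quotient converges. So \eqref{moment} is holomorphic at
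$\lam_0$, with the value $\ell(e^v_{\lam_0})$. This proves (c).

Suppose now that (c) holds and that $\phi$ is supported in $Y(R)$. Assume
first that $\phi$ is $K$-finite. There is then an entire function
$F(\lam,\cdot)$, with values in a finite-dimensional space of $K$-finite
functions on $K/M$, such that
\begin{equation}\label{defF}
\langle\phi,k\eta_{w,\lam}\rangle=c_w(\lam)F(\lam,k),\qquad w\in\cW.
\end{equation}
We verify the conditions \eqref{PW1} and \eqref{PW2} for $F$, and then
show that the resulting $f$ satisfies $\cR f=\phi$.

\smallskip
\emph{The estimate on one chamber.}
By Corollary \ref{cor-bezout},
\[
q_0(\lam)b(\lam)F(\lam,k)
=\sum_wb_w(\lam)\,b(\lam)\langle\phi,k\eta_{w,\lam}\rangle
\quad\text{on }\cT,
\]
with $b$ as in \eqref{est}. We use Malgrange's inequality
\cite[Section 7.3]{Hor}: if $q\ne0$ is a polynomial and $\varepsilon>0$,
then holomorphic functions $F$ satisfy
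\[
|F(\lam)|\le C_{q,\varepsilon}
\sup_{|\zeta|\le\varepsilon}|q(\lam+\zeta)F(\lam+\zeta)|.
\]
Together with \eqref{est} it gives
\begin{equation}\label{estF}
|F(\lam,k)|\le C\|\phi\|_{C^m}(1+|\lam|)^{-n}e^{R|\Re\lam|},
\qquad\Re\lam\in\overline{\fa_+}.
\end{equation}
The constants $C$ and $m$ depend only on $n$ and $R$, and not on the
$K$-types of $\phi$.

\smallskip
\emph{The symmetry.}
Let $\mathcal E_\lam$ be the space of $K$-invariant smooth functions $u$
on $Y$ with $Uu=\omega_\lam(U)u$ for all $U\in U(\fg)^K$. It depends only
on the orbit $W\lam$. Its elements are analytic, so by \eqref{gen} they
are determined by the $l$ numbers $\langle\beta_i,u\rangle$. As
$\Delta\not\equiv0$, the functions $u_{w,\lam}$ form a basis of
$\mathcal E_\lam$ for generic $\lam$. Define $\Phi$ by \eqref{PW2}. By
\eqref{ps} and \eqref{defF},
$\langle\phi,gu_{w,\lam}\rangle=u_{w,\lam}(y_0)\Phi(g,\lam)$. Hence, for
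generic $\lam$,
\[
\langle\phi,gu\rangle=u(y_0)\,\Phi(g,\lam)
\quad\text{for all }u\in\mathcal E_\lam.
\]
Some $u\in\mathcal E_\lam$ has $u(y_0)\neq0$, so $\Phi(g,\lam)$ is
$W$-invariant in $\lam$.

\smallskip
\emph{The estimate on $\fa_\bc$.}
For $U\in U(\fg)$ the function
\[
\Phi_U(\lam)=\int_KF(\lam,k)\,(\pi_\lam(U)1)(k)\,dk
\]
is a derivative of $\Phi(g,\lam)$ at $g=e$, so it is $W$-invariant. By
\eqref{estF} it satisfies the bounds \eqref{PW1} for
$\Re\lam\in\overline{\fa_+}$, hence for all $\lam$. By \eqref{cyc},
$q(\lam)\int_KF(\lam,k)v(k)\,dk$ is a combination of such functions with
polynomial coefficients. Malgrange's inequality now shows that each
Fourier coefficient of $F(\lam,\cdot)$ satisfies \eqref{PW1}, and there
are only finitely many of them. Thus $F=\widehat f$ for some
$f\in C_0^\infty(X)$ supported in $X(R)$.

\smallskip
\emph{The equality $\cR f=\phi$.}
Let $\phi'=\phi-\cR f$. Then $D\phi'=0$, and
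$\langle\phi',k\eta_{w,\lam}\rangle=0$ by \eqref{slice} and \eqref{defF}.
Let $Q$ be a polynomial of type $(\tau,\mu)$. If $\tau=1$, then
$\langle\phi',kQ\rangle=0$ by \eqref{Q1}. If $\tau\ne1$, then
\eqref{Qtau} gives
\[
\gamma_\tau(D^t)(\lam+\mu)\,\langle\phi',k(Q\eta_{w,\lam})\rangle=0,
\qquad\Re\lam\in\rho+\fa_+.
\]
The first factor is a non-zero polynomial, so the second factor vanishes.
We let $\lam\to\rho$, using \eqref{bound}, and sum over $w$. Again
$\langle\phi',kQ\rangle=0$. So $\phi'$ annihilates $\cP(Y)$, and
$\phi'=0$.

\smallskip
The Fourier inversion formula on $X$ involves only $\lam\in i\fa$, and
the Plancherel density has polynomial growth. So \eqref{estF} implies
that for each $n$ there are $C$ and $m$, independent of the $K$-types,
with
\begin{equation}\label{stab}
\|f\|_{C^n}\le C\|\phi\|_{C^m}.
\end{equation}
A general $\phi$ is the sum of its $K$-isotypic components, and the
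series converges absolutely in each $C^m$-norm. Every component is
supported in $Y(R)$ and satisfies (c). By \eqref{stab} the corresponding
series on $X$ converges to a smooth function $f$ supported in $X(R)$.
This function satisfies $\cR f=\phi$ and \eqref{stab}.
\end{proof}

The theorem also settles the range and kernel questions for $\cR^t$.

\begin{corollary}\label{cor-dual}
A distribution $\phi\in\mathcal E'(Y)$ lies in $\cR\mathcal E'(X)$ if and
only if it annihilates $\cN$. The dual transform
$\cR^t\colon C^\infty(Y)\to C^\infty(X)$ is onto, and its kernel is the
closure of $\cN$.
\end{corollary}

\begin{proof}
Let $\phi$ annihilate $\cN$. For $\psi\in\cN$ the function
$g\mapsto\langle g\phi,\psi\rangle$ is analytic and all its derivatives
vanish at $e$, so it is zero. Hence $\chi*\phi=\cR f_\chi$ for each
$\chi\in C_0^\infty(G)$. The map $\chi\mapsto f_\chi$ is continuous and
commutes with left translations, so $f_\chi=\chi*f$ for a distribution
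$f$ on $X$. Letting $\chi$ tend to $\delta_e$, we find that $f$ has
compact support and $\cR f=\phi$. Thus $\cR$ has weakly closed range on
$\mathcal E'(X)$, and it is injective there by regularization. The rest
follows from the closed range theorem for Fr\'echet spaces and the
Hahn-Banach theorem.
\end{proof}

\section{Range of $\cR$. John's equation}

We now decide when the moment conditions follow from the equation.

\begin{theorem}\label{thm-john}
Let $X$ be a Riemannian symmetric space of non-compact type, $y_0$ a
reflective submanifold satisfying \eqref{rank}, and $D$ a John operator,
for instance that of Lemma \ref{lem-D}.

(1) If there are no hyperplane roots, then
\[
\cR\,C_0^\infty(X)=\{\phi\in C_0^\infty(Y);\ D\phi=0\}.
\]
The same holds for distributions of compact support, and the kernel of
$\cR^t$ on $C^\infty(Y)$ is the closure of $D^tC^\infty(Y)$.

(2) If there is a hyperplane root, then there is a function
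$\phi\in C_0^\infty(Y)$, not in $\cR\,C_0^\infty(X)$, which is annihilated
by every linear differential operator on $Y$ that annihilates
$\cR\,C_0^\infty(X)$.
\end{theorem}

\subsection{The case without hyperplane roots}

We begin with an extension theorem for symbols.

\begin{lemma}\label{lem-hartogs}
Suppose that there are no hyperplane roots. If $p\in\mathcal S$ is
constant on the fibres of $\pr$ over the regular elements of $\fp$, then
$p=\tilde p\circ\pr$ for a polynomial $\tilde p$ on $\fp$.
\end{lemma}

\begin{proof}
The function $(k,\xi)\mapsto p(ky_0,k\xi)$ extends to a regular function
$p_\bc$ on $K_\bc\times\fp_{1,\bc}$. By hypothesis its restriction to
$K\times\fa$ is invariant under $N_K(\fa)$. The regular semisimple
elements of $\fp_\bc$ form the variety
$K_\bc\times_{N_{K_\bc}(\fa)}\fa_\bc^{\mathrm{reg}}$, so $p_\bc$ descends
to a regular function $\tilde p$ on it. We have
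\begin{equation}\label{desc}
p_\bc(k,\xi)=\tilde p(k\xi)
\end{equation}
whenever $k\xi$ is regular semisimple, because this holds at the real
points. The complement of the regular semisimple set is the discriminant
hypersurface. We must show that $\tilde p$ has no pole along an
irreducible component $\mathcal D$ of it. For this it suffices to find
$\zeta\in\mathcal D\cap\fp_{1,\bc}$ such that the map
$(k,\xi)\mapsto k\xi$ is a submersion at $(e,\zeta)$. Indeed $\tilde p$
is then bounded near $\zeta$, by \eqref{desc}.

We use the following results of Kostant and Rallis \cite{KR}. The fibres
of $\fp_\bc\to\fa_\bc/W$ have pure codimension $r$, and each contains
exactly one closed $K_\bc$-orbit, which meets $\fa_\bc$. Also, with
superscripts denoting centralizers,
$\dim\fk_\bc^\zeta-\dim\fp_\bc^\zeta$ is independent of
$\zeta\in\fp_\bc$.

The set $\mathcal D$ is closed and $K_\bc$-stable. Its image in
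$\fa_\bc/W$ is therefore closed of codimension one, so it is the image of
a wall $\alpha^\perp_\bc$, with $\alpha$ indivisible. It follows that
$\mathcal D$ contains this wall. Let $\xi\in\alpha^\perp\subset\fa$ be
generic, so that its centralizer in $\fp$ is
$\alpha^\perp\oplus\fp^\alpha$. Near $\xi$ the discriminant meets the
complexification of this space in $\alpha^\perp_\bc\times\mathcal Q$,
where $\mathcal Q$ is the null quadric of $B$ in $\fp^\alpha_\bc$. The
intersection with $\mathcal D$ has codimension one at $\xi$, so
$\mathcal D\supset\xi+\mathcal Q'$ for some irreducible component
$\mathcal Q'$ of $\mathcal Q$.

As $\alpha$ is not a hyperplane root, there is
$\xi'=E-\theta E\in\fp_\alpha\cap\fp_1$, $E\in\fg_\alpha$, with
$|\xi'|=|\alpha|$. The quadric $\mathcal Q$ is irreducible unless
$\dim\fp^\alpha=2$, in which case it consists of the two lines
$\bc(\alpha\pm i\xi')$. So $\mathcal Q'$ contains $\zeta_0=\alpha\pm i\xi'$
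for one choice of sign, and $\zeta=\xi+\zeta_0$ lies in
$\mathcal D\cap\fp_{1,\bc}$.

The element $\zeta_0$ is nilpotent in the algebra
$\mathfrak{sl}_2(\bc)$ spanned by $\alpha$, $E$ and $\theta E$. The
weights of this algebra on $\fg^\alpha_\bc$ are even. Hence the
centralizers of $\zeta_0$ and of $\alpha$ in $\fg_\bc^\alpha$ have the
same dimension. By the last result quoted above, applied to
$\fg^\alpha$, so do their centralizers in $\fp_\bc^\alpha$. Thus
\[
\fp_\bc^\zeta=\alpha^\perp_\bc\oplus\bc\zeta_0\subset\fp_{1,\bc}.
\]
The image of the differential at $(e,\zeta)$ is
$[\fk_\bc,\zeta]+\fp_{1,\bc}$. Its orthogonal complement is
$\fp_\bc^\zeta\cap\fp_{0,\bc}=0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-john}(1)]
We show that the kernel of $D$ on $\cB(Y)$ is $\cR\cB(X)$. Then
$\cN=D^t\cA(Y)$ by Proposition \ref{prop-dual}(3). Every solution of
$D\phi=0$ with compact support therefore annihilates $\cN$, and the
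assertions follow from Theorem \ref{thm-range} and Corollary
\ref{cor-dual}.

Let $\beta\in\cB(Y)$ have order $n$ and symbol $p$, and suppose that
$D\beta=0$. Let $Q$ be a polynomial of type $(\tau,\mu)$ with $\tau\ne1$.
By \eqref{Qtau},
\[
\gamma_\tau(D^t)(\lam+\mu)\,\langle Q\beta,\eta_{e,\lam}\rangle=0
\]
for large $\lam$, so the second factor vanishes. The symbol of $Q\beta$
is $Qp$. Hence Lemma \ref{lem-limit} gives
\[
\int_MQ(my_0)\,p(my_0,\xi)\,dm=0,\qquad\xi\in\fa_+.
\]
By Lemma \ref{lem-poly}(2) these $Q$ span a dense subspace of the
functions on $My_0$ with mean value zero. So $p(\cdot,\xi)$ is constant on
$My_0$. Since $W_0=W$, this orbit is the whole fibre \eqref{fibre}.

The same argument applies to each $k\beta$, $k\in K$. Thus $p$ is
constant on all regular fibres, and $p=\tilde p\circ\pr$ by Lemma
\ref{lem-hartogs}. Choose $\kappa\in\cB(X)$ with symbol $\tilde p$. By
\eqref{symb}, $\beta-\cR\kappa$ has order less than $n$, and it is
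annihilated by $D$. Induction on $n$ completes the proof.
\end{proof}

\subsection{The case of a hyperplane root}

Let $\alpha$ be a hyperplane root. For $\tau\in\widehat M_H$ put
$S_\tau=\Lambda_\tau+\rho_\fm+\fa_\bc\subset\fj_\bc^*$.

\begin{lemma}\label{lem-sheets}
Let $\alpha'\in W\alpha$ and $\tau\ne1$. No affine hyperplane of $S_1$
parallel to $(\alpha')^\perp$ is mapped into $S_\tau$ by an element of
$W_\fj$.
\end{lemma}

\begin{proof}
We first show that $\fm\cap\fg^{\alpha'}\subset\fh$. On $\fg^\alpha$ the
automorphism $\sigma\theta$ agrees with $\exp(i\pi\operatorname{ad}\xi)$,
where $(\alpha,\xi)=1$, since both are $-1$ on $\fg_{\pm\alpha}$. This
gives the claim for $\alpha'=\alpha$. Any reflection in $W$ has a
representative $k=\exp(E+\theta E)$, where $E$ is a root vector and an
eigenvector of $\sigma\theta$. Then $\sigma(k)=k^{\pm1}$ by
\eqref{signs}, and $k^2\in\exp i\fa$ centralizes $\fm$. So $\Ad(k)$
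commutes with $\sigma$ on $\fm$, and the claim follows for all
$\alpha'$. As $\fm\cap\fg^{\alpha'}$ is an ideal of $\fm$, the
representation $\tau$ is trivial on it.

Suppose that $s\in W_\fj$ maps such a hyperplane into $S_\tau$. Then
$s\xi\in\fa$ for $\xi\in(\alpha')^\perp$. Elements of $\fa$ which are
conjugate under $W_\fj$ are conjugate under $W$, and each element of $W$
is induced by an element of $W_\fj$ that fixes $\rho_\fm$; see
\cite[Chapter VII, Section 8]{He78}. After changing $s$ and $\alpha'$ we
may therefore assume that $s$ fixes a generic $\xi\in(\alpha')^\perp$.
Then $s$ lies in the Weyl group of the centralizer of $\xi$, which is
$\fg^{\alpha'}\oplus\fm'\oplus(\alpha')^\perp$, with
$\fm=(\fm\cap\fg^{\alpha'})\oplus\fm'$. So $s$ preserves the length of
the component in $i(\ft\cap\fm')^*$. This means that
$|\Lambda_\tau+\rho_{\fm'}|=|\rho_{\fm'}|$, and hence $\tau=1$, a
contradiction.
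\end{proof}

\begin{lemma}\label{lem-point}
Let $T$ be a distribution on $Y$, supported at one point, which
annihilates $\cR\,C_0^\infty(X)$. Then $T$ annihilates every irreducible
submodule of $\cP(Y)$ of type $(1,\mu)$.
\end{lemma}

\begin{proof}
All translates of $T$ satisfy the hypothesis, and $\cO$ is dense. By
\eqref{Q1} it is thus enough to show that
$\langle T,e^{(\xi,a(\cdot))}\rangle=0$ for all $\xi\in\fa_\bc$, when $T$
is supported at a point $y\in\cO_w$. Write
$\langle T,\psi\rangle=(U\psi)(y)$, with $U\in U(\fg)$.

For $\xi\in\fa_+$ the concave function $(\xi,a(x))$ has a strict maximum
on $y$. So it tends to $-\infty$ at a linear rate, uniformly on the
submanifolds near $y$. Let $f(x)=e^{(\xi,a(x))}$. Its derivatives of
bounded degree under $U(\fg)$ are at most $f$ times a function of
exponential growth, whose rate does not depend on $\xi$. If $\xi$ is deep
in the chamber, we can therefore approximate $f$ by cut-off functions and
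obtain $(U\cR f)(y)=0$. By equivariance $\cR f$ is a positive multiple of
$e^{(\xi,a(\cdot))}$ on $\cO_w$. This proves the assertion for an open
set of real $\xi$, and it follows for all $\xi$ by analytic continuation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-john}(2)]
Suppose that the assertion is false. Then a function $\phi\in
C_0^\infty(Y)$ is in the range as soon as $\langle T,\phi\rangle=0$ for
all $T$ as in Lemma \ref{lem-point}.

Let $h$ be a $K$-finite function on $Y_o$ and $\beta=h\nu$. Let $\Xi$ be
a finite set of $K$-types, closed under taking duals, which contains
those of $h$. Let $\Theta$ be the finite set of non-trivial
$\tau\in\widehat M_H$ which occur in members of $\Xi$. The ideal
\[
I=\{z\in\cZ;\ \gamma_\tau(z)=0\text{ for all }\tau\in\Theta\}
\]
is stable under transposition. We claim that
\begin{equation}\label{claim}
z\beta\in\cR\cB(X),\qquad z\in I.
\end{equation}

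Let $T$ be as in Lemma \ref{lem-point}, and let $T_\Xi$ be its projection
on the $K$-types in $\Xi$. Let $V\subset\cP(Y)$ be irreducible of type
$(\tau,\mu)$. If $\tau=1$, then $T_\Xi$ annihilates $V$. Every $K$-type
of $V$ contains $\tau$. So if $\tau\neq1$, then either $T_\Xi$
annihilates $V$, or $\tau\in\Theta$ and $zV=0$. It follows that
$z^tT_\Xi=0$.

Now let $\chi\in C_0^\infty(G)$ be invariant under conjugation by $K$.
The function $\phi=z(\chi*\beta)$ has its $K$-types in $\Xi$, so
$\langle T,\phi\rangle=\langle z^tT_\Xi,\chi*\beta\rangle=0$. By our
supposition $\phi$ is in the range, and so it annihilates $\cN$. Letting
$\chi$ tend to $\delta_e$ and using Proposition \ref{prop-dual}(2), we
get \eqref{claim}.

The common zeros of the $W$-invariant polynomials $\gamma_1(z)$,
$z\in I$, are those $\lam$ for which $\rho_\fm+\lam\in W_\fj S_\tau$ for
some $\tau\in\Theta$. They form a finite union of affine subspaces. By
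Lemma \ref{lem-sheets}, each of these lies in an affine hyperplane not
parallel to any $(\alpha')^\perp$, $\alpha'\in W\alpha$. Let $d$ be a high
power of the product of the equations of these hyperplanes and of their
$W$-translates. The leading form $d_0$ of $d$ does not vanish identically
on $\alpha^\perp$. By the Nullstellensatz and averaging over $W$,
\[
d=\sum_id_i\,\gamma_1(z_i),\qquad z_i\in I,\quad d_i\in\bc[\fa]^W.
\]

Write $z_i^t\beta=\cR\kappa_i$ by \eqref{claim}. Multiplication of the
Fourier transform by $d_i$ is effected by an invariant differential
operator on $X$, which preserves $\cB(X)$. So by \eqref{slice} there is
$\kappa\in\cB(X)$ with
\[
d(\lam)\,\frac{\langle\beta,k\eta_{e,\lam}\rangle}{c_e(\lam)}
=\langle\kappa,ke_\lam\rangle,\qquad k\in K,\quad\lam\text{ large}.
\]
Put $\lam=t\xi$, $\xi\in\fa_+$, and let $t\to\infty$. By Lemma
\ref{lem-limit} and \eqref{limX}, the order of $\kappa$ is at most
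$n=\deg d$, and
\[
d_0(\xi)\int_Mh(kmy_0)\,dm=(-1)^ns_n(\kappa)(k\xi).
\]
Both sides are polynomials in $\xi$, so this holds for all $\xi\in\fa$.

Take $\xi\in\alpha^\perp$ with $d_0(\xi)\neq0$, and let $Z=E+\theta E$
with $0\ne E\in\fg_\alpha$. As $[Z,\xi]=0$, the integral on the left takes
the same value at $k=\exp tZ$ as at $k=e$. This is true for every
$K$-finite $h$, so $\exp(tZ)My_0=My_0$ for all $t$. But $Z\in\fk\cap\fq$
by \eqref{signs}, and $Z$ is orthogonal to $\fm$. Hence $Z$ is not
tangent to $My_0$ at $y_0$. This contradiction proves the theorem.
\end{proof}

\subsection{Examples}

\begin{example}
Let $X$ be the matrix unit ball in $M_{n-r,r}(\bK)$,
$\bK=\br,\bc,\mathbb H$, and $y_0$ the unit ball in $M_{r'-r,r}(\bK)$,
$r<r'$, as in \cite{Zhang}. Here $\fp_1=M_{n-r',r}(\bK)$, and
\eqref{rank} means $r+r'\le n$. We take for $\fa$ the real diagonal
matrices in an $r\times r$ block of $\fp_1$, with coordinates $\xi_j^*$.
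The root spaces of $\xi_i^*\pm\xi_j^*$ and $2\xi_j^*$ lie in this block.
The root space of $\xi_j^*$ consists of the entries of the $j$-th column
outside the block. So the equation $D\phi=0$ describes the range if and
only if $r+r'<n$. For $r+r'=n$ the moment conditions are needed.

One can choose $D$ of order at most $2r+2$ for $\bK=\br,\bc$, and at most
$4r+2$ for $\bK=\mathbb H$. Let $\chi_\Lambda(x)$ be the characteristic
polynomial of $\Lambda$ in the defining representation of $\fg_\bc$. Let
$\chi^0(x)$ be that of the half sum of positive roots of
$\mathfrak u(n-2r;\bK)$ in its defining representation. Define
$\gamma(D)(\Lambda)$ as the coefficient of $x^{-2}$ in the expansion of
$\chi_\Lambda(x)/\chi^0(x)$ at infinity. Every $\Lambda_\tau$ is a weight
of $\mathfrak{su}(n-2r;\bK)$. So on $S_\tau$ the quotient has the form
\[
A_\lam(x)\,(1-\kappa_\tau x^{-2}+O(x^{-3})),
\]
where $A_\lam$ is a polynomial in $x$ whose constant term has higher
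degree in $\lam$ than its other coefficients. The second factor is $1$
for $\tau=1$, and $\kappa_\tau>0$ otherwise. Thus $D$ is a John operator.
\end{example}

\begin{example}
Let $G$ be complex, and let $\fp_1$ be the non-compact part of a split
real form. A typical case is $X=SL(n,\bc)/SU(n)$ with
$y_0=SO(n,\bc)/SO(n)$. Each $\fp_\alpha$ meets $\fp_1$ in a line, so
there are no hyperplane roots. Let $\Omega'$ and $\Omega''$ be the
holomorphic and antiholomorphic Casimir operators. If we identify
$i\ft^*$ with $\fa$ by the complex structure, then
$\gamma_\tau(\Omega'-\Omega'')(\lam)$ is a fixed non-zero multiple of
$(\Lambda_\tau,\lam)$. Hence
\[
\cR\,C_0^\infty(X)=\{\phi\in C_0^\infty(Y);\ \Omega'\phi=\Omega''\phi\}.
\]
For $n=2$ this is John's equation for geodesics in hyperbolic
three-space.
\end{example}

\begin{example}
Let $X$ be an irreducible bounded symmetric domain with complex structure
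$J$, and $y_0$ a real form of the same rank. Then $\fp_1=J\fp_0$. The
root spaces of the long roots $2\xi_j^*$ span $J\fa\subset\fp_0$. If $X$
is of tube type these roots are indivisible, so they are hyperplane
roots. For instance no differential equations describe the range when
$Y$ is locally $SU(r,r)/SO(r,r)$, although $\dim Y-\dim X=r-1$.

If $X$ is not of tube type, then $\xi_j^*$ is a root with $J$-stable root
space. So it is not a hyperplane root, and its reflection lies in $W_0$.
The two spaces $\fp_{\xi_i^*\pm\xi_j^*}$ are interchanged by this
reflection, which preserves $\fp_0$, and also by $J$, which maps $\fp_0$
to $\fp_1$. Neither of them can therefore lie in $\fp_0$, and the
equation $D\phi=0$ describes the range.
\end{example}

\begin{example}
In rank one the equation describes the range for every proper reflective
submanifold other than a hyperplane, on the Cayley plane as well. For
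hyperplanes in the real hyperbolic space of dimension $n$, the kernel
$\eta_{e,\lam}$ is the power $|L|^s$ of a linear function $L$ on the de
Sitter quadric, with $s$ proportional to $\lam-\rho$. The function $c_e$
is a multiple of $\Gamma(\frac{s+1}2)/\Gamma(\frac{s+n}2)$, and the
moment conditions say that \eqref{moment} has no residues.

For an exceptional example of higher rank take $X=E_{6(-26)}/F_4$. Here
$\fp$ consists of the traceless Hermitian $3\times3$ matrices over the
Cayley numbers. If $\fp_1$ consists of those with quaternionic entries,
then there are no hyperplane roots.
\end{example}

We end with two remarks on submanifolds which are not reflective.

\begin{remark}
Let $H_1\subset H$ be $\theta$-stable and equal to the intersection of
$G$ with a reductive algebraic subgroup of $G_\bc$. Let $\cR_1$ be the
Radon transform over the translates of $H_1\cdot o\subset y_0$, with
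values in the functions on $Y_1=G/H_1$, and define $\cN_1\subset\cA(Y_1)$
as before. Then (a) and (b) of Theorem \ref{thm-range} are equivalent for
$\cR_1$ too. Indeed, the projection $p\colon Y_1\to Y$ satisfies
$\cR_1^tp^*=\cR^t$. If $\phi$ annihilates $\cN_1$, then $p_*\phi$
annihilates $\cN$, so $p_*\phi=\cR f=p_*\cR_1f$. Hence $\phi-\cR_1f$
annihilates $\cN_1+p^*\cA(Y)$, which is all of $\cA(Y_1)$ by Proposition
\ref{prop-dual}(1). This space contains the polynomials on $Y_1$, and
they are dense because $Y_1$ embeds in an affine variety. So
$\phi=\cR_1f$. This applies for instance to the maximal flats of the
matrix balls with $n\geq3r$.
\end{remark}

\begin{remark}
We have not treated a general totally geodesic submanifold, such as a
maximal flat of $SL(n,\br)/SO(n)$, nor reflective submanifolds for which
\eqref{rank} fails. For a non-reflective $y_0$ the module $\cB(Y)^K$ is in
general of infinite rank over the invariant differential operators of
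$X$, and the proofs of Proposition \ref{prop-dual} and Theorem
\ref{thm-BS} do not apply. The proof of Lemma \ref{lem-hartogs} suggests
that differential equations should describe the range when every tangent
vector of $X$ is normal to a member of $Y$, the generic fibre of $\pr$ is
connected, and the image of the complexification of $\pr$ has a
complement of codimension at least two. We leave this as an open
question.
\end{remark}

\end{document}
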